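\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\oS}{\overline{S}}
\newcommand{\oC}{\overline{C}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\fix}{Fix}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A product formula for the forcing relation\\ of surface braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jiang and Zheng showed that the extensions forced by a planar braid are the terms of a certain trace that are neither collapsible nor peripheral. We evaluate this trace for every homeomorphism of every surface of finite type and negative Euler characteristic, with no orientability assumption. The answer is a product over homotopy classes of closed orbits. We deduce the forcing theorem in this generality, and a criterion for forcing that uses only the one-strand traces. We also show that in genus at least three the unwanted terms cannot be removed by changing the representation.
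\end{abstract}

\section{Introduction}

Sharkovskii's theorem \cite{Sh} says which periods of an interval map imply which others. On a surface the period is too coarse an invariant, and since the work of Matsuoka \cite{Ma} and Boyland (see \cite{Bo1}) one asks instead which braids of periodic orbits imply which others. Train tracks \cite{BH} give a geometric approach to this question. An algebraic one was found by Jiang and Zheng, who constructed representations $\zeta_{n,m}$ of $B_n$ by matrices of size $\binom{m+n-2}{m}$ over $\Z B_{n+m}$.

\begin{thm}[Jiang--Zheng \cite{JZ}]\label{thm:JZ}
The $(n+m)$-strand extensions forced by $\beta\in B_n$ are the terms of $\tr\zeta_{n,m}(\beta)$ that are neither collapsible nor peripheral.
\end{thm}

Later, Wang and Zhao \cite{WZ} treated the fixed points of iterates by Fox calculus, Kawashima \cite{Ka} related the traces to the dilatation, and Makri \cite{Mak} interpreted the forced terms as strong Nielsen classes. Theorem \ref{thm:JZ} has three limitations. It applies only to orientation-preserving homeomorphisms of the plane. It does not say which other terms occur, or what the coefficients are. Finally, it needs a larger representation for each $m$. We remove all three.

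\medskip

Throughout, $S$ is the interior of a compact connected surface $\oS$ with $\chi(S)<0$, possibly closed or non-orientable, and $f:S\to S$ is any homeomorphism. Its mapping torus is $T_f=S\times\R/(x,t+1)\sim(f(x),t)$. An isotopy from $f$ to $h$ identifies $T_f$ with $T_h$.

\begin{defn}
An {\em $m$-strand extension} of $f$ is a closed $m$-braid in $T_f$, up to isotopy through closed braids. If $h$ is isotopic to $f$, the suspension of a finite $h$-invariant set $Q$ is an extension $e(h,Q)$, and we say that $h$ {\em realizes} it. An extension is {\em forced} if every homeomorphism isotopic to $f$ realizes it.

An extension is {\em collapsible} if it equals some $e(h,Q)$ where $h$ preserves a finite union of disjoint closed discs, one of which contains at least two points of $Q$. It is {\em peripheral} if it equals some $e(h,Q)$ where $h$ preserves a collar of the ends of $S$ that meets $Q$.
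\end{defn}

Every extension $e$ has the form $e(h,Q)$. We write $f_e=h|_{S\setminus Q}$, so that $T_{f_e}$ is the complement of the closed braid, and we let $i:T_{f_e}\to T_f$ be the inclusion.

By a {\em class} we mean a free homotopy class $c$ of loops in $T_f$ whose degree $|c|$ over the circle is positive. It is {\em primitive} if it is not a proper power, and {\em peripheral} if it has representatives outside every compact set. If the components of an extension $e$ lie in the classes $c_1,\dots,c_r$, its {\em shadow} is the monomial $\sh(e)=x_{c_1}\cdots x_{c_r}$ in commuting variables. The shadow forgets all knotting and linking.

Represent $f$ by a self-map $g$ of $\oS$. Let $I(c)$ be the total index of those fixed points of $g^{|c|}$ whose orbit curve of length $|c|$ lies in $c$. These integers are homotopy invariants, computed by the traces of the powers of a Fox matrix \cite{Ji}. For the homeomorphism $f_\beta$ of the punctured plane defined by a nontrivial braid,
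\begin{equation}\label{eq:one}
\sum_{|c|=k}I(c)\,c=-\tr\big(\zeta_{n,1}(\beta)^k\big),
\end{equation}
with conjugacy taken in $\pi_1T_{f_\beta}$. Define numbers $a_c$ recursively, and a set $\PP(f)$, by
\begin{gather}
\sum_{|c|=k}I(c)\,c=\sum_{|d|\text{ divides }k}|d|\,a_d\;d^{\,k/|d|}\qquad(k\ge1),\label{eq:dold}\\
\PP(f)=\{c\mid c\text{ is primitive and not peripheral, and }I(c)\ne0\}.\notag
\end{gather}
In particular $a_c=I(c)/|c|$ when $c$ is primitive.

In Section \ref{sec:nielsen} we define a generalized Lefschetz number $L_m(f)$, which is an integral combination of $m$-strand extensions. In Section \ref{sec:formula} we express it by traces of explicit matrices. For a nontrivial braid it is $(-1)^m\tr\zeta_{n,m}(\beta)$, with conjugacy taken in the subgroup $\Gamma_{\beta,m}\subset B_{n+m}$ generated by $\beta$ and the braids that move only the added strands. Our main results are the next two theorems.

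\begin{thm}\label{thm:product}
Distinct extensions with nonzero coefficient in $L_m(f)$ have distinct shadows. The numbers $a_c$ are integers, and
$$\sum_{m\ge0}\sh L_m(f)=\prod_c(1+x_c)^{a_c}.$$
Thus $L_m(f)$ has exactly one term for each monomial $\prod x_c^{k_c}$ such that $\sum k_c|c|=m$ and $\prod\binom{a_c}{k_c}\ne0$, and this last product is its coefficient.
\end{thm}

\begin{thm}\label{thm:forcing}
For an $m$-strand extension $e$ of $f$, the following are equivalent.
\begin{enumerate}
\item[(a)] $e$ is forced.
\item[(b)] $e$ has nonzero coefficient in $L_m(f)$ and is neither collapsible nor peripheral.
\item[(c)] $e$ has nonzero coefficient in $L_m(f)$, and the classes of its components are distinct, primitive and not peripheral.
\item[(d)] $\displaystyle\sum_{c\,\in\,\PP(f)\setminus i_*\PP(f_e)}|c|=m$.
\end{enumerate}
The sum in (d) never exceeds $m$. The shadow gives a bijection between the forced extensions and the finite subsets of $\PP(f)$.
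\end{thm}

For $f=f_\beta$, the equivalence of (a) and (b) is the form in which Theorem \ref{thm:JZ} is proved in \cite{JZ}, before the passage from $\Gamma_{\beta,m}$ to $B_{n+m}$. Condition (d) makes no use of the higher representations. By \eqref{eq:one}, whether $\beta$ forces a given extension $\beta'\in B_{n+m}$ is determined by the traces of the first $m$ powers of $\zeta_{n,1}(\beta)$ and $\zeta_{n+m,1}(\beta')$. These matrices have sizes $n-1$ and $n+m-1$.

Ideally there would be a representation whose trace consists of the forced extensions and nothing else. If $S$ is closed and $m=1$, no term of $L_m(f)$ has to be discarded. In other cases there is an obstruction, even for differences of representations.

\begin{thm}\label{thm:nogo}
Let $m\ge1$, and let $G,G'$ be one of the following pairs.
\begin{enumerate}
\item[(i)] The orientation-preserving mapping class groups of $S$ and of $S$ with $m$ marked points, where $S$ is orientable of genus at least $3$, and $m\ge2$ if $S$ is closed.
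\item[(ii)] $B_n$ and $B_{n+m}$, where $n\ge9$.
\end{enumerate}
Suppose $\rho_+,\rho_-$ are matrix representations of $G$ over $\Z G'$ such that, for every $f\in G$, the conjugacy classes occurring in $\tr\rho_+(f)-\tr\rho_-(f)$ are exactly those of the forced $m$-strand extensions. Then case (i) is impossible. In case (ii) the coefficients are not bounded by any subexponential function of the word length of $f$.
\end{thm}

We do not know whether case (ii) is impossible as well.

Several of the ideas used here come from earlier work. For orientation-preserving homeomorphisms of orientable surfaces, the isotopy stability of a single orbit was analysed by Asimov--Franks \cite{AF}, Hall \cite{Ha} and Boyland \cite{Bo2}, and the role of $\PP(f)$ in that setting is in essence theirs. Our model homeomorphism is a variant of the standard form of Jiang and Guo \cite{JG}. Product formulae for the ordinary Lefschetz numbers of symmetric powers and configuration spaces go back to Macdonald and Dold; see \cite{Do,BHR,Cr}. Park \cite{Pa} counts collections of flow loops, weighted by linking, in which hyperbolic orbits may be repeated and elliptic ones may not; the same rule appears in Lemma \ref{lem:local}. What Theorem \ref{thm:product} adds to such counts is that the full braid is retained, and that only one braid survives over each shadow. The proof in \cite{JZ} relies on a representative that has only the forced orbits. In our generality none need exist (Example \ref{ex:mirror}), and we use two representatives instead.

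Section \ref{sec:nielsen} sets up the fixed point theory and Section \ref{sec:model} constructs the representatives. Theorem \ref{thm:product} and the trace formula are proved in Section \ref{sec:formula}, and Theorems \ref{thm:forcing} and \ref{thm:nogo} in Section \ref{sec:proof}. Section \ref{sec:examples} contains examples.

\section{Nielsen theory on configuration spaces}\label{sec:nielsen}

\subsection{A relative index}

Let $X$ be a manifold with boundary, and let $u$ map an open subset of $X$ to $X$, taking boundary points to boundary points. For a compact, relatively open subset $K$ of $\fix u$, put
$$\ind(u,K)=\ind_X(u,K)-\ind_{\partial X}(u|_{\partial X},K\cap\partial X).$$
Like the ordinary indices on the right, this is additive and invariant under homotopies of pairs.

\begin{lem}\label{lem:index}
The relative index is multiplicative under products of maps. Given maps of pairs $u_j:X_j\to X_{j+1}$, $j\in\Z/p$, the cyclic map they define on $X_1\times\dots\times X_p$ has the same relative indices as $u_p\circ\dots\circ u_1$.
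\end{lem}

\begin{proof}
Precompose each map with the collapse of a thin collar, so that it sends a neighbourhood of the boundary into the boundary. The fixed points on $\partial X$ then have the same index in $X$ as in $\partial X$. So the relative index is the ordinary index of the interior fixed points. Products, composites and cyclic maps inherit the collar property. Both assertions therefore follow from the standard ones for the ordinary index (cf.\ \cite[\S2.4]{JZ}).
\end{proof}

\subsection{The Lefschetz number $L_m(f)$}

Let $C_m(S)$ be the space of $m$-point subsets of $S$. Extensions of $f$ are the free homotopy classes of degree one in the mapping torus of the induced map $C_mf$. An isotopy of embeddings $S\to S$ from $f$ to $g$ identifies the extensions and classes of $f$ with those of $g$. The identification does not depend on the isotopy. Indeed, a self-isotopy traces out a central element of the pure braid group of $S$, and this group is an iterated extension of centreless groups because $\chi(S)<0$.

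We use the Fulton--MacPherson--Axelrod--Singer completion of the ordered configuration space \cite{AS,Si}. It is a smooth manifold with corners whose interior is the configuration space. It maps properly to $S^m$, the symmetric group acts freely on it, and it is functorial for smooth embeddings and isotopies. Write $\oC_m(S)$ for its quotient by the symmetric group. Each point of $\oC_m(S)$ lies over a multiset of $m$ points of $S$. Over a union of disjoint open sets, the space splits into products of the corresponding spaces for these sets. For $k\ge2$, centre of mass, radius and shape give
\begin{equation}\label{eq:cone}
\oC_k(\R^2)=\R^2\times[0,\infty)\times\mathcal F_k,\qquad\mathcal F_k\text{ compact}.
\end{equation}

A {\em smooth representative} of $f$ is a smooth embedding $g:S\to S$ with relatively compact image, smoothly isotopic through embeddings to a diffeomorphism isotopic to $f$. The fixed set of $\oC_mg$ is compact. Since $C_m(S)\to\oC_m(S)$ is a homotopy equivalence, each fixed point determines an extension, in a locally constant way. Let $K_e$ be the set of fixed points that determine $e$.

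\begin{defn}
$L_m(f)=\sum_e\ind(\oC_mg,K_e)\,e$, and $L_0(f)=1$.
\end{defn}

Any two smooth representatives are joined by a smooth isotopy whose images lie in one compact set: take any smooth isotopy, and precompose it with an embedding that pushes $S$ away from its ends. Hence $L_m(f)$ does not depend on $g$.

\subsection{Local factors}

Let $r$ be a diffeomorphism of $\R^2$ whose set of periodic points is bounded. A fixed point of $\oC_kr$, lifted to the ordered space, determines a permutation up to conjugacy. Record its cycle type as $x_1^{k_1}x_2^{k_2}\cdots$, where $k_j$ is the number of $j$-cycles. Summing relative indices over all $k$ and all cycle types gives a series
$$\ell(r)\in\Z[[x_1,x_2,\dots]].$$
It is unchanged by isotopies during which the periodic points stay bounded.

Periods are always least periods. For a periodic orbit $o$ we write $c(o)$ for its class and $A_o$ for the derivative of its return map.

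\begin{lem}\label{lem:factor}
Suppose all orbits of period at most $m$ of a smooth representative $g$ are hyperbolic. Then, in degrees at most $m$,
$$\sum_k\sh L_k(f)=\prod_o\ell(A_o)\big|_{x_j\mapsto x_{c(o)^j}}.$$
The same formula holds for $\ell(r)$, with the substitution $x_j\mapsto x_{j|o|}$.
\end{lem}

\begin{proof}
The fixed points lie over finitely many invariant multisets $\sum k_oo$. Near such a multiset the map is a product, over the orbits $o$, of cyclic maps. By Lemma \ref{lem:index}, its indices are products of the indices of the return maps on $\oC_{k_o}$. A $j$-cycle of the return map gives a component of class $c(o)^j$. Finally, a return map $R$ is joined to $A_o$ by the maps $z\mapsto R(tz)/t$. For these maps the origin is the only point of period at most $m$ in a neighbourhood independent of $t$.
\end{proof}

\begin{lem}\label{lem:local}
Let $A$ be an invertible hyperbolic $2\times2$ matrix and put $\epsilon_j=\sgn\det(I-A^j)$. Then
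$$\ell(A)=(1+x_1)^{\epsilon_1}(1+x_2)^{(\epsilon_2-\epsilon_1)/2}.$$
\end{lem}

\begin{proof}
Deform $A$ through hyperbolic matrices to $\diag(\alpha,\delta)$, and write $\ell(\alpha,\delta)$ for its series. We induct on the number of expanding eigenvalues.

If there are none, we may take $A=\frac12O$ with $O$ orthogonal. For $k\ge2$ it acts on \eqref{eq:cone} by $(z,\rho,w)\mapsto(tOz,t\rho,Ow)$ with $t=\frac12$. Decreasing $t$ to $0$ does not change the fixed set and produces a map into the boundary. So all relative indices vanish for $k\ge2$, and $\ell(A)=1+x_1$.

Let $\alpha>1$. A compactly supported isotopy turns a translation of $\R$ into a diffeomorphism with just two fixed points, with multipliers $\alpha$ and $\frac12$. Taking the product with $v\mapsto\delta v$ gives
$$1=\ell(\alpha,\delta)\,\ell(\tfrac12,\delta).$$
Both signs $\epsilon_j$ are opposite for the two factors, so the formula follows.

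Let $\alpha<-1$. A compactly supported isotopy turns $u\mapsto-u/2$ into a map whose periodic orbits are a fixed point with multiplier $\alpha$ and an attracting $2$-cycle. Hence
$$\ell(-\tfrac12,\delta)=\ell(\alpha,\delta)\cdot\ell(\tfrac12,\delta^2)\big|_{x_j\mapsto x_{2j}}.$$
Put $\eta_j=\sgn(1-\delta^j)$. By induction the left side is $(1+x_1)^{\eta_1}(1+x_2)^{(\eta_2-\eta_1)/2}$ and the last factor is $(1+x_2)^{\eta_2}$. Since $\epsilon_1=\eta_1$ and $\epsilon_2=-\eta_2$, the formula follows again.
\end{proof}

\section{Representatives of a mapping class}\label{sec:model}

Fix $m$ throughout this section.

\subsection{A thickened standard form}

We use Thurston's classification in the following form, which holds without orientability assumptions \cite{Th,JG}. After an isotopy, a homeomorphism of $\oS$ preserves a union of disjoint essential annuli and M\"obius bands. The complementary pieces have negative Euler characteristic, and their return maps are periodic or pseudo-Anosov.

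\begin{prop}\label{prop:model}
There are a diffeomorphism $\phi$ of $\oS$, isotopic to $f$ on $S$, and a compact invariant subsurface $F$ containing a neighbourhood of $\partial\oS$, with the following properties.
\begin{enumerate}
\item[(1)] $F$ contains every point of period at most $m$.
\item[(2)] Near $F$ we have $\phi=\iota\circ\psi_1$. Here $\iota$ has finite order, and $\psi_t$ is the flow of a smooth $\iota$-invariant vector field $X$ whose zero set is $F$.
\item[(3)] If a lift of $\phi^k$, $1\le k\le m$, to the universal cover has a fixed point, then its fixed set is contractible and meets every boundary line that the lift preserves.
\end{enumerate}
\end{prop}

\begin{proof}
Call the pieces of negative Euler characteristic {\em thick}. Call the annuli and M\"obius bands {\em thin}, and regard a collar of each component of $\partial\oS$ as a further thin piece.

{\em Thick pieces.} On periodic pieces, take $\phi$ to be an isometry of a hyperbolic metric with geodesic boundary. On a cycle of pseudo-Anosov pieces, collapse the boundary circles to points. Use the singular flat structure in which the map is locally $(x,y)\mapsto(\pm\lambda x,\pm\lambda^{-1}y)$ up to translation. Mark the collapsed points, the singularities, and all points of period at most $m$. Near the marked points the map is $\iota\circ\psi_1$, where $\iota$ is an isometry of finite order and $\psi_t$ is generated by
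$$(\log\lambda)(x\,\partial_x-y\,\partial_y)=(\log\lambda)(r\cos2\theta\,\partial_r-\sin2\theta\,\partial_\theta).$$
Replace each marked point by the circle $r=0$. Multiply this field by a function of $r$ that is flat at $0$, lies in $(0,1]$ for $r>0$, and equals $1$ for $r\ge\varepsilon$. For small $\varepsilon$, an orbit of period at most $m$ through the modified region stays in these polar charts. There the $\iota$-invariant function $x^2-y^2$ increases strictly along the flow for $r>0$. So all points of period at most $m$ lie on the new circles. Fill each circle that came from an interior point with a disc, on which $\phi=\iota$ acts isometrically.

{\em Thin pieces.} All boundary circles of thick pieces now have parametrizations by $\R/\Z$ in which $\phi$ is isometric. Extend $\phi$ as a product over the collars. Extend it by flat isometries over the M\"obius bands, whose mapping class group relative to the boundary is trivial. On the annuli $\R/\Z\times[-1,1]$, the map is isotopic relative to the boundary to one of the form
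$$(\theta,s)\mapsto(\pm\theta+a+bs,\pm s).$$
Take a multiple $N$ of $m!$ such that the $N$-th iterate is the identity on the boundaries of the annuli. This iterate is $(\theta+\tau(s),s)$, where $\tau$ is affine and $\tau(\pm1)\in\Z$. The set $\tau^{-1}(\Z)$ is symmetric, and it is the same along a cycle of annuli. For each cycle choose an odd, smooth, nondecreasing surjection $\sigma$ of $[-1,1]$ that takes the values $\pm1$ on nondegenerate intervals. If $\tau$ is not constant, require the same for every value in $\tau^{-1}(\Z)$. Replace $bs$ by $b\sigma(s)$.

The resulting map $\phi$ is smooth. Let $F$ be the union of the periodic pieces, the discs, the collars, the M\"obius bands, and the fixed set of $\phi^N$ in the annuli. Then (1) holds. Near a band where $\tau\sigma$ equals an integer $j$, put $X=N^{-1}(\tau\sigma(s)-j)\,\partial_\theta$ and $\iota=\phi\circ\psi_{-1}$. The field $X$ is $\phi$-invariant and $\psi_N=\phi^N$, so $\iota^N$ is the identity there. This proves (2).

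{\em Fixed sets.} The lifted pieces are arranged in a tree, and each dividing line separates a thick piece from a thin one. Let $u$ be a lift of $\phi^k$. We make two claims.
\begin{enumerate}
\item[(A)] In an invariant lifted piece or line, $\fix u$ is empty or contractible.
\item[(B)] Suppose a thick piece has an invariant boundary line, and also contains a fixed point or a second invariant boundary line. Then the first line contains a fixed point.
\end{enumerate}
On lines and thin pieces, (A) follows from the formulae above, because $\sigma$ is monotone. On periodic pieces both claims follow from convexity, because the shortest geodesic from a boundary line to a point or to another boundary line is unique.

In a pseudo-Anosov piece all fixed points lie in lifted discs or boundary lines. So it suffices to show that at most one of these is invariant. Otherwise the corresponding affine lift would fix two points of the completed flat universal cover, which is a CAT(0) space. It would preserve the geodesic between them, a finite chain of straight segments. This is impossible, since it multiplies horizontal and vertical lengths by $\lambda^k$ and $\lambda^{-k}$.

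Now take two fixed points of $u$. All pieces and lines on the path between them in the tree are invariant, and by (B) each of these lines contains a fixed point. Together with (A), this shows that $\fix u$ is contractible. The same argument applies to the path from a fixed point to an invariant lifted collar, on which $u$ is a product. This proves (3).
\end{proof}

\subsection{The orbits in a given class}

Let $c$ be a class with $p=|c|\le m$. Let $E_c\subset\oS$ be the set of fixed points of $\phi^p$ whose orbit curve of length $p$ lies in $c$. Let $Z_c\subset E_c/\phi$ be the space of orbits in $S$ that have period $p$ and class $c$.

\begin{lem}\label{lem:strata}
Suppose $Z_c\ne\emptyset$. Then $E_c$ is a compact manifold, and $Z_c$ is a connected manifold that is open and dense in $E_c/\phi$; both may have boundary. Moreover:
\begin{enumerate}
\item[(1)] $c$ is peripheral if and only if $E_c$ meets $\partial\oS$;
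\item[(2)] $c$ is imprimitive if and only if $E_c$ contains a point of period less than $p$, and in that case $\dim E_c=2$.
\end{enumerate}
In particular, $Z_c$ is compact if and only if $c$ is primitive and not peripheral.
\end{lem}

\begin{proof}
Identify $\pi_1T_\phi$ with the group of pairs $(k,u)$, where $u$ is a lift of $\phi^k$, and let $(p,u)$ represent $c$. Then $E_c$ is the $\phi$-orbit of the projection of $\fix u$, so $E_c/\phi$ is connected. The set $E_c$ is open and closed in $\fix(\phi^p|_F)$, which is a manifold because $\phi|_F$ has finite order. By the principal orbit theorem for $\Z/p$ acting on $E_c$, the free orbits form a connected, open and dense subset of $E_c/\phi$. This remains true after deleting the orbits in $\partial\oS$, near which the action is a product.

Assertion (1) follows from Proposition \ref{prop:model}(3). A point of smaller period in $E_c$ clearly makes $c$ imprimitive. Conversely, let $u=v^j$, where $j$ is prime and $v$ lifts $\phi^{p/j}$. Then $v$ generates an action of $\Z/j$ on the contractible manifold $\fix u$. Such an action is not free, so $v$ has a fixed point.

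Finally, let $z\in E_c$ have period $q<p$. Then $E_c$ is not a single orbit, so $\dim E_c>0$. If $\dim E_c=1$, the reflection $D_z\phi^p$ is a power of the finite-order map $D_z\phi^q$, and hence equals it. Then $\phi^q$ fixes all points of $E_c$ near $z$, contradicting density.
\end{proof}

\subsection{Removing orbits}

\begin{prop}\label{prop:remove}
There are homeomorphisms $h_1,h_2$ of $S$, isotopic to $f$, whose orbits of period at most $m$ are as follows.
\begin{enumerate}
\item[(1)] In a primitive class $c$ with $|c|\le m$, the map $h_1$ has exactly one orbit if $c\in\PP(f)$, and none otherwise.
\item[(2)] All such orbits of $h_2$ have primitive classes.
\end{enumerate}
\end{prop}

\begin{proof}
We replace $X$ by another invariant field. Let $q$ be the order of $\iota$ and put $M=qm$. Choose a two-sided collar, with coordinates $(\theta,s)$, of the frontier of $F$, such that $\iota$ is a product and $F$ is given by $s\le0$. Put $W_t=F\cup\{s\le t\}$. By the construction of $X$, if the collar is thin then $X$ has no nonconstant closed trajectory of period at most $M$ in $W_1$. Choose $\varepsilon$ so that trajectories through $W_{3\varepsilon}$ stay in $W_1$ for times $|t|\le M+2$.

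{\em Step 1: from fields to maps.} Let $Y$ be an invariant field that equals $X$ outside $W_\varepsilon$, vanishes on $\partial\oS$, and has all its zeros in $F$. Let $b$ be an invariant function with $0<b\le1$, equal to a small constant on $W_{2\varepsilon}$ and to $1$ outside $W_{3\varepsilon}$. Define $h$ by using the flow of $bY$ in place of $\psi_t$ in the formula $\phi=\iota\circ\psi_1$.

An orbit of $h$ of period at most $m$ either meets the set where $h\ne\phi$, or is an orbit of $\phi$ and lies in $F$. In both cases it lies on closed trajectories of $bY$ in $W_1$ with period at most $M$. Such a trajectory is constant. Indeed, if it misses $W_\varepsilon$, it is a closed trajectory of $X$ with no greater period, which was excluded. If it meets $W_\varepsilon$, it stays in $W_{2\varepsilon}$ when the constant is small. It is then constant, because the periods of nonconstant trajectories of $Y$ in a compact set have a positive lower bound \cite{Yo}.

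So the orbits of $h$ of period at most $m$ are exactly those orbits of $\phi$ of period at most $m$ on which $Y$ vanishes. They persist along the isotopy given by $(1-t)X+tbY$, and therefore keep their classes.

{\em Step 2: choice of the field.} On $|s|\le\varepsilon$, start with the nonvanishing invariant field $X(\theta,\kappa(s))$, where $\kappa>0$ and $\kappa(s)=s$ near $\varepsilon$. Being invariant, it is tangent to each $E_c$.

Among the classes with $|c|\le m$ and $Z_c\ne\emptyset$, consider the primitive ones to construct $h_1$, and the imprimitive ones to construct $h_2$. In either family the sets $E_c$ are disjoint. For primitive classes this is clear. For imprimitive ones, $E_c$ is a union of components of $F$ in which the orbits of class $c$ are open and dense.

Extend the field from the collar over the connected manifold $Z_c$. If $Z_c$ is noncompact, there is no obstruction to doing so without zeros. If it is compact, we can extend either without zeros or with a single zero of nonzero index, nondegenerate if $\dim Z_c=1$. (If $Z_c$ is a point, that point is the zero.) Lift the extension to $E_c$. Multiply it by a positive invariant function that decays so fast at the ends of $Z_c$ that the product extends smoothly by zero. Extend the resulting fields to one invariant field on $F$ that vanishes on $\partial\oS$, and join this to the collar field by an invariant partition of unity. On each $Z_c$ the two fields are positive multiples of one another, so no new zeros appear there. This defines $Y$, and we restrict the resulting map $h$ to $S$.

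{\em Step 3: the remaining orbits.} By Lemma \ref{lem:strata}, we have proved (2), and (1) for peripheral classes. Let $c$ be primitive and not peripheral, and put $p=|c|$. If $h_1$ has no orbit in $c$, then $I(c)=0$. Otherwise it has one, through a point $z$, and $I(c)=p\ind(h_1^p,z)$. This index is nonzero:
\begin{itemize}
\item If $\dim Z_c=0$, the derivative is close to a nontrivial rotation.
\item If $\dim Z_c=1$, the tangential eigenvalue differs from $1$ and the normal one is negative.
\item If $\dim Z_c=2$, then near $z$ the map $h_1^p$ is the time-$p$ map of a flow with no nonconstant closed trajectories of period at most $p$. So its index is that of the zero of $Y$.\qedhere
\end{itemize}
\end{proof}

\begin{rem}\label{rem:index}
Let $F_0$ be a component of $F$ that is fixed pointwise. The Poincar\'e--Hopf theorem shows that its index is $\chi(F_0)$ minus the number of pseudo-Anosov prongs on $\partial F_0$, as in \cite{JG}.
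\end{rem}

\section{The product formula and the trace formula}\label{sec:formula}

\subsection{Proof of Theorem \ref{thm:product}}

The first assertion of the theorem follows from the next proposition.

\begin{prop}\label{prop:unique}
If $e$ has nonzero coefficient in $L_m(f)$, then $\phi$ has invariant sets in $S$ with shadow $\sh(e)$, and all of them represent $e$.
\end{prop}

\begin{proof}
Attach an open collar $\partial\oS\times[0,\infty)$ to $\oS$. Extend $\phi$ by $(\theta,s)\mapsto(\phi(\theta),\kappa(s))$, where $\kappa$ is bounded, $\kappa'>0$, and $s-\kappa(s)$ is flat at $0$ and positive for $s>0$. Identifying the enlarged surface with $S$, we obtain a smooth representative $g$ with the same periodic points as $\phi$. Extend $\iota$ as a product, and take interiors in the enlarged surface.

There is a fixed point $z$ of $\oC_mg$ that determines $e$, and it lies over $F$. Choose an $\iota$-equivariant isotopy $j_t$ near $F$, with $j_0$ the identity and $j_t(F)\subset\intr F$ for $t>0$. Since $g=\iota$ on $\intr F$, we have $gj_tz=\iota j_tz$ for $t>0$. Letting $t\to0$ gives $\iota z=gz=z$. Hence $j_tz$ is a path of fixed points of $\oC_mg$, and it enters $\oC_m(\intr F)$. On this manifold with corners $g$ has finite order. The flow of an invariant inward-pointing vector field then moves our fixed point, through fixed points, into $C_m(\intr F)$. So $e$ is represented by a $\phi$-invariant set.

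The $\phi$-invariant sets with shadow $\prod x_c^{k_c}$ form the space $\prod C_{k_c}(Z_c)$. An unordered configuration space of a connected manifold is connected or empty, in every dimension. So by Lemma \ref{lem:strata} all these sets represent the same extension.
\end{proof}

For the product formula, perturb a smooth representative so that its orbits of period at most $m$ are hyperbolic. By Lemmas \ref{lem:factor} and \ref{lem:local}, in degrees at most $m$,
$$\sum_k\sh L_k(f)=\prod_o(1+x_{c(o)})^{\epsilon_1(o)}(1+x_{c(o)^2})^{(\epsilon_2(o)-\epsilon_1(o))/2}.$$
Write the right side as $\prod(1+x_c)^{a'_c}$, with $a'_c\in\Z$. For $k=j|o|$, the orbit $o$ contributes $|o|\epsilon_j(o)\,c(o)^j$ to the left side of \eqref{eq:dold}. Here $\epsilon_j=\epsilon_1$ for odd $j$ and $\epsilon_j=\epsilon_2$ for even $j$. With $a'$ in place of $a$, it contributes the same class to the right side, with coefficient $|o|\epsilon_1$ for odd $j$, and with coefficient
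$$|o|\epsilon_1+2|o|\cdot\frac{\epsilon_2-\epsilon_1}2=|o|\epsilon_2$$
for even $j$. Hence $a'_c=a_c$ for $|c|\le m$. As $m$ is arbitrary, Theorem \ref{thm:product} follows.\qed

\subsection{The matrices $\zeta_m$}

The following construction is that of \cite[\S4]{JZ}, carried out on an arbitrary surface. Let $K\subset S$ be a compact subsurface whose complement is a collar of the ends, or a disc if $S$ is closed. Write $K=H\cup U_1\cup\dots\cup U_r$. Here $H$ is a disc or an annulus, the rectangle $U_j=J_j\times[0,1]$ is attached to $H$ along $\partial J_j\times[0,1]$, and $J_1,\dots,J_r$ are disjoint intervals in $\R$. Put $U=\bigcup U_j$. Call a smooth representative $g$ {\em fitted} if:
\begin{itemize}
\item $g(K)\subset\intr K$ and $g(H)\subset\intr H$;
\item each component of $U_j\cap g^{-1}(U_k)$ is a rectangle $J\times[0,1]$ on which $g$ is affine and diagonal, expands $J$ onto $J_k$, and contracts the second factor;
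\item $g|_H$ is a diagonal linear contraction if $H$ is a disc, and has no periodic points if $H$ is an annulus;
\item $g^{-1}$ is a diagonal linear contraction of $S\setminus K$ if $S$ is closed, and there are no periodic points outside $K$ otherwise.
\end{itemize}
When $H$ is a disc, every $f$ has a fitted representative (cf.\ \cite{SS}): shrink the image of $H$ into $H$, make the images of the rectangles thin, and make them cross $U$ horizontally.

For $\mu\in\Z_{\ge0}^r$ with sum $m$, let $V_\mu$ be the contractible set of configurations that have $\mu_j$ points in $U_j$ and distinct first coordinates. Join each $V_\mu$ to a base point of $C_m(S)$. Let $W$ be a component of $V_\mu\cap g^{-1}(V_\nu)$. The orbit segment from a point of $W$ to its image closes up to a loop $b_W$ in the mapping torus of $C_mg$. Let $\epsilon_W$ be the sign of the determinant of the map that $g|_W$ induces on the increasingly ordered first coordinates. Put
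$$\zeta_m(g)_{\mu\nu}=\sum_W\epsilon_W\,b_W.$$
If the $b_W$ are read as mapping classes of $S$ with $m$ marked points, these matrices multiply under composition, because a configuration that leaves $\bigcup V_\mu$ never returns. For the punctured plane, with $H$ the outer annulus and $r=n-1$, they are the matrices $\zeta_{n,m}$ of \cite{JZ}.

\begin{prop}\label{prop:trace}
For a fitted representative $g$,
$$\sum_mL_m(f)=\Lambda\cdot\sum_m(-1)^m\tr\zeta_m(g).$$
Here $\Lambda$ is the product of the series $\ell$ of the fixed points outside $U$. A monomial of $\Lambda$ acts on each summand $b_W$ by adjoining, near these fixed points, configurations of the given cycle types that are invariant under the diagonal matrices of signs of the eigenvalues.
\end{prop}

Thus $\Lambda=1$ in the setting of \cite{JZ}, where the identity is stated in a remark at the end of \S4. If $S$ is not closed and $H$ is a disc, then $\Lambda=1+s$, where $s$ adjoins the strand of the sink.

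\begin{proof}
After rescaling coordinates, near each periodic orbit $g=\iota\circ\psi_1$, where $\iota$ is diagonal with entries $\pm1$ and $\psi_t$ is a diagonal linear flow. Slow this flow down until it is stationary exactly on small discs. This does not change the local contributions to $L_m(f)$. The proof of Proposition \ref{prop:unique}, applied to these discs, shows that each monomial of the local factor is represented by any $\iota$-invariant configuration with that cycle type.

An orbit in $U$ with unstable multiplier $\alpha$ has local factor $(1+x_1)^{-1}$ if $\alpha>0$, and $(1+x_1)(1+x_2)^{-1}$ if $\alpha<0$. Each of these series has one monomial of degree $k$, with coefficient $(-1)^k$ or $(-1)^{\lfloor k/2\rfloor}$ respectively. It is represented by $k$ points placed symmetrically on the unstable segment through each point of the orbit. So each invariant multiset in $U$ contributes one signed extension. It remains to match these with the diagonal summands of $(-1)^m\zeta_m(g)$.

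On first coordinates, $g$ induces an expanding interval map whose periodic points correspond bijectively to those of $g$ in $U$. A component $W$ amounts to a choice of inverse branch for each of the $m$ ordered points of a configuration in $V_\nu$. When $\mu=\nu$, these branches define an affine contraction of the closed convex set of weakly ordered first coordinates. Its unique fixed point is an invariant multiset. Conversely, an invariant multiset determines the branches, since each periodic point has exactly one periodic preimage. This gives a bijection.

The symmetric configuration described above lies in $W$, and it is joined to its image inside $V_\nu$ along the unstable segments. So it represents $b_W$. Let $B$ be the linear part of the contraction. Since $\det(I-B)>0$, we have $(-1)^m\epsilon_W=\sgn\det(I-B^{-1})$. The monomial matrix $B^{-1}$ has one cycle for each component of the extension, and a cycle contributes $-1$ to this sign exactly when its multiplier is positive. An orbit of multiplicity $k$ gives $k$ such cycles if $\alpha>0$, and $\lfloor k/2\rfloor$ if $\alpha<0$. So the signs agree too.
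\end{proof}

\section{Proofs of the forcing theorems}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:forcing}}

For a finite set $D\subset\PP(f)$, Theorem \ref{thm:product} gives a unique extension $\langle D\rangle$ that has nonzero coefficient and shadow $\prod_{c\in D}x_c$. These are exactly the extensions satisfying (c). So the last assertion of the theorem will follow from the equivalence of (a) and (c).

\smallskip
(c)$\Rightarrow$(a). Let $h$ be isotopic to $f$, and extend it to the closed surface $\widehat S$ obtained by adding a point at each end. Surface homeomorphisms can be approximated by diffeomorphisms, and nearby homeomorphisms are joined by small isotopies \cite{Mu,EK}. After also pushing slightly off the ends, we obtain smooth representatives $g_j$ joined to $h$ by isotopies in $S$ whose tracks have diameters tending to $0$ in $\widehat S$.

Each $\oC_mg_j$ has a fixed point that determines $e$. Order the underlying points as $z_{j,1},\dots,z_{j,m}$. After passing to a subsequence, the associated permutation $\pi$ is constant and $z_{j,k}\to z_k\in\widehat S$. Then $h(z_k)=z_{\pi(k)}$.

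If some $z_k$ were an end, the corresponding component of $e$ would have a peripheral class. So all $z_k$ lie in $S$. The component given by a $p$-cycle of $\pi$ through $k$ is then homotopic to the orbit curve of length $p$ through $z_k$. Since its class is primitive, $z_k$ has period exactly $p$. Since the classes are distinct, different cycles give different orbits. Hence $Q=\{z_1,\dots,z_m\}$ has $m$ points. The fixed points converge to $Q$ in $C_m(S)$, and $e(h,Q)=e$.

\smallskip
(a)$\Rightarrow$(c). Take $h_1,h_2$ from Proposition \ref{prop:remove}. Since $h_2$ realizes $e$, the classes of its components are primitive. Since $h_1$ realizes $e$, they are distinct and form a subset $D$ of $\PP(f)$. By the previous implication $h_1$ also realizes $\langle D\rangle$. But $h_1$ has only one invariant set with this shadow, so $e=\langle D\rangle$.

\smallskip
(c)$\Rightarrow$(b). A peripheral extension has a component with a peripheral class. An orbit that has $j$ points in one disc of an invariant family has class $d^j$, where $d$ is the class of the core of the suspended discs. So a collapsible extension has an imprimitive or a repeated class.

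\smallskip
(b)$\Rightarrow$(c). By Proposition \ref{prop:unique}, we may represent $e$ by any $\phi$-invariant set with its shadow. We choose this set using Lemma \ref{lem:strata}. If a class $c$ is repeated, then $\dim Z_c>0$, and we take two of the orbits close together. If $c$ is imprimitive, we take its orbit close to an orbit of smaller period. In both cases small invariant discs in $F$ show that $e$ is collapsible. If $c$ is peripheral, we take its orbit in an invariant collar of $\partial\oS$, which shows that $e$ is peripheral.

\smallskip
(d)$\Rightarrow$(a), and the inequality. Write $e=e(h,Q)$, and let $D$ be a finite subset of $\PP(f)\setminus i_*\PP(f_e)$. Apply Proposition \ref{prop:remove}(1) to $f_e$, with a period bound exceeding all degrees in $D$. The resulting homeomorphism of $S\setminus Q$ extends to a homeomorphism $h'$ of $S$ with $e(h',Q)=e$.

Suppose an orbit of $h'$ outside $Q$ had its class in $D$. Its class in $T_{f_e}$ would be primitive, because its image is. That class would then belong to $\PP(f_e)$, contrary to the choice of $D$. So the forced extension $\langle D\rangle$ is realized by a subset of $Q$. Therefore $\sum_{c\in D}|c|\le m$, and equality implies $e=\langle D\rangle$.

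\smallskip
(a)$\Rightarrow$(d). We have $e=\langle D\rangle=e(h_1,Q)$ for some $D$ and $Q$, and $h_1$ has no orbit outside $Q$ whose class is in $D$. On the other hand, (c)$\Rightarrow$(a) applied to $f_e=h_1|_{S\setminus Q}$ shows that each member of $\PP(f_e)$ is the class of an orbit outside $Q$. So $D$ is disjoint from $i_*\PP(f_e)$, and the sum in (d) is at least $m$.\qed

\begin{rem}
The theorem also describes forcing up to conjugacy, that is, up to the action of the centralizer of the mapping class of $f$. Suppose every homeomorphism isotopic to $f$ realizes some conjugate of $e$. Then $h_2$ shows that the classes of $e$ are primitive, and $h_1$ shows, as above, that a conjugate of $e$ is forced. Hence $e$ is forced.
\end{rem}

\subsection{Proof of Theorem \ref{thm:nogo}}

We first find commuting elements $f,T\in G$ such that $\PP(fT^k)$ has exactly $m$ classes of degree one for $k\ge1$, and exactly $m-1$ for $k=0$. The counts use Proposition \ref{prop:model} and Remark \ref{rem:index}. Note that fixed bands in the interior of a twisted annulus have index zero.

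In case (i), choose disjoint one-holed tori $Y,Y'\subset S$, and let $T$ be the Dehn twist about $\partial Y'$. Let $f$ be supported on $Y$, be induced by a matrix in $SL_2(\Z)$ of trace $t+2\ge3$, and have no twisting along $\partial Y$. It has $t-1$ fixed points inside $Y$. For $k\ge1$, the surfaces $Y'$ and $S\setminus(Y\cup Y')$ give two more classes of nonzero index, and the second is peripheral unless $S$ is closed. For $k=0$ they form a single class. Take $t=m-1$ if $S$ is closed, and $t=m$ otherwise.

In case (ii), choose disjoint discs containing four, two and three punctures. In the first, take a pair of pants bounded by the boundary of the disc and two curves that each enclose two punctures. Let $T$ be the product of the twists about these three curves. Write $m-1=\eta+2j$ with $\eta\in\{0,1\}$. On the second disc let $f$ be the $\eta$-th power of a half twist, which gives $\eta$ non-peripheral classes of degree one. On the third let $f$ be the identity if $j=0$. Otherwise let it be the pseudo-Anosov braid given by a matrix $A\in SL_2(\Z)$ of trace $2j+1$, with no twisting along the boundary. The equations $Ax=\pm x$ have $2j-1$ and $2j+3$ solutions on the torus. Discarding the origin and dividing by $\pm1$ leaves $2j$ fixed points. The pair of pants gives one more non-peripheral class exactly when $k\ne0$.

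Let $u_k$ be the sum of the coefficients in $\tr\rho_+(fT^k)-\tr\rho_-(fT^k)$ of those terms whose permutation has the cycle type of an extension by $m$ fixed points. By Theorem \ref{thm:forcing}, there is one such term for $k\ge1$ and none for $k=0$. So
\begin{equation}\label{eq:u}
u_0=0,\qquad u_k\ne0\quad(k\ge1).
\end{equation}
Compose $\rho_\pm$ with the irreducible representations of the symmetric group, which are defined over $\Z$. This expresses $u_k$ as a linear combination of traces of $fT^k$ in integral representations of $G$. As $f$ and $T$ commute,
$$u_k=\sum_jn_j\lambda_j^k,$$
where the $n_j$ are nonzero and the $\lambda_j$ are distinct eigenvalues of $T$ in these representations. If all $\lambda_j$ are roots of unity, then $u_k$ is periodic, contradicting \eqref{eq:u}.

In case (i) they are roots of unity, by a known argument (cf.\ \cite{Br}). The twist $T$ is central in the pure mapping class group of $S\setminus\intr Y'$ relative to its boundary. This group has finite abelianization, because the genus is at least $2$ \cite{Ko}. The determinant on a generalized eigenspace of $T$ is a character of the group, so it has finite order.

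In case (ii), suppose $u_k$ grows subexponentially. Then the rational function $\sum u_kz^k\in\mathbb Q(z)$ has no pole in the open unit disc. So the $\lambda_j$ form a Galois-stable set of nonzero algebraic integers of modulus at most $1$. By Kronecker's theorem they are roots of unity.\qed

\section{Examples}\label{sec:examples}

\begin{exam}
Let $\beta=\sigma_1\sigma_2^{-1}$, which corresponds to a matrix $A$ of trace $3$. The classes of degree at most $2$ with $a_c\ne0$ are as follows. The one-pronged end at infinity gives a variable $x_0$ with exponent $-1$. There are two fixed points with negative eigenvalues. They give $x_1,x_2$ with exponent $1$, and their squares give $y_1,y_2$ with exponent $-1$. Two orbits of period two give $z_1,z_2$ with exponent $1$. The product in Theorem \ref{thm:product} therefore begins
$$\frac{(1+x_1)(1+x_2)(1+z_1)(1+z_2)}{(1+x_0)(1+y_1)(1+y_2)},$$
and its part of degree two is
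$$x_0^2-y_1-y_2-x_0x_1-x_0x_2+z_1+z_2+x_1x_2.$$
This accounts for the eight terms of $\tr\zeta_{3,2}(\beta)$, and their signs, found by matrix multiplication in \cite[\S6]{JZ}. The last three are the forced ones.

The $k$-th iterate of the pseudo-Anosov map has $\tr A^k-4$ fixed points in $S$ if $3$ divides $k$, and $\tr A^k-1$ otherwise. Its periodic orbits correspond bijectively to $\PP(f_\beta)$. So the numbers of forced $m$-strand extensions have the generating function
\begin{align*}
\prod_{c\in\PP(f_\beta)}(1+t^{|c|})&=\frac{1-3t^2+t^4}{(1+t)(1+t^3)(1-3t+t^2)}\\
&=1+2t+3t^2+8t^3+21t^4+\cdots.
\end{align*}
\end{exam}

\begin{exam}\label{ex:mirror}
Let $f$ be the reflection of a closed orientable surface of genus two in a separating curve, and let $c$ be the class of a fixed point. Then $I(c^k)$ is $0$ for odd $k$ and $-2$ for even $k$. The only nonzero exponent is $a_{c^2}=-1$, so
$$\sum_m\sh L_m(f)=(1+x_{c^2})^{-1},\qquad\PP(f)=\emptyset.$$
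Every homeomorphism isotopic to $f$ has a point of period one or two, since $I(c^2)\ne0$. Yet no nonempty extension is forced. Thus $h_1$ and $h_2$ in Proposition \ref{prop:remove} cannot in general be taken equal.
\end{exam}

\end{document}
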